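\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\hO}{\widehat\Omega}

\title[Supercongruences without Hasse--Witt conditions]{Supercongruences at Rank Two Attractors without Hasse--Witt Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

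\begin{document}

\begin{abstract}
Fu proved that a rank two factor of the $p$-adic cohomology of a Calabi--Yau fiber forces supercongruences modulo $p^{2s}$ among its vertex coefficients, provided that two Hasse--Witt conditions hold. We remove both conditions, in every dimension $d<p$, for comparison maps that respect the Hodge filtration. Under a further hypothesis on exact forms, we raise the modulus to $p^{3s}$ at the cost of one quadratic form in the exponent; at nonordinary primes the modulus is $p^{3s-1}$ and no correction is needed. For threefolds we prove the converse: this cubic congruence is equivalent to the existence of the rank two factor.

The hypotheses hold at every good fiber of the Hulek--Verrill $A_4$ family for $p\geq5$. At the attractor $t_*=-1/7$ we obtain the modulus $p^{2s}$ for every $p\nmid14$ and the cubic congruence for every $p\nmid42$, and we show that neither exponent can be raised. We also prove Fu's conjectural formula for the second Hasse--Witt invariant of this fiber.
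\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix an odd prime $p$.

\subsection{Rank two attractors and supercongruences}

A Calabi--Yau threefold is a rank two attractor when $H^{3,0}\oplus H^{0,3}$ is defined over $\Q$. The $p$-adic counterpart is a Frobenius-stable plane in crystalline cohomology that contains the holomorphic class. Fu \cite{Fu} found that such a plane is visible in the expansion coefficients of a Laurent model.

Let $g\in\Z_p[x_1^{\pm1},\dots,x_n^{\pm1}]$ have reflexive Newton polytope $\Delta$, and let $d=n-1$. For $t\in\Z_p^\times$, put $f=1-tg$ and $\omega=1/f$. Expand $\omega=\sum a_mx^m$ at a vertex of $\Delta$ whose coefficient is a unit, and put $a_m=0$ for $m\notin\Z^n$. For $m,m'\in\Z^n$ and $s\geq1$, let
\[
D_s^{m,m'}=a_{p^sm}\,a_{p^{s-1}m'}-a_{p^sm'}\,a_{p^{s-1}m}.
\]
Fu's criterion \cite[Theorem~1.1]{Fu} gives $D_s^{m,m'}\equiv0\pmod{p^{2s}}$. It assumes that $g$ is completely symmetric, that the first two Hasse--Witt conditions of Beukers and Vlasenko \cite{BV3} hold, that the part of cohomology with slopes greater than $d-2$ has rank two, and that the plane has slopes $0$ and $d$.

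Two questions remain. The first is whether ordinarity is needed. For the Hulek--Verrill attractor, the Hasse--Witt conditions exclude every supersingular prime of $X_0(14)$ \cite[\S10]{Fu}, and there are infinitely many of these \cite{Elkies}. The second is whether a congruence can detect the attractor. The modulus $p^{2s}$ cannot: it holds at the fixed point of the excellent Frobenius in every residue disk where both conditions hold \cite[Proposition~2.2]{Fu}. We answer the first question for $d<p$ and the second for a class of threefolds that includes this family and the mirror quintic.

\subsection{Main results}

Let $\hO$ be the Dwork crystal of interior forms, with Cartier operator $C$, and let $\theta_i=x_i\,\partial/\partial x_i$. To a factorization $g=g_1\cdots g_r$ and a finite group $G$ of its symmetries, Section~\ref{sec:factor} attaches a $C$-stable submodule $M\subset\hO$ with a filtration $\Z_p\omega=M_0\subset M_1\subset\cdots$. If $r=1$ and $\ell<p$, then $M_\ell$ consists of the $G$-invariant functions $P/f^{\ell+1}$ with $\Supp P\subset\ell\Delta$.

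Let $H$ be a weakly admissible filtered isocrystal over $\Q_p$, with Frobenius $\varphi$ and Hodge degrees in $[0,d]$. A \emph{comparison map} is a $\Z_p$-linear map $\rho:\hO\to H$ with finitely generated image such that
\[
\rho C=p^d\varphi^{-1}\rho,\qquad \rho(M_\ell)\subset\Fil^{d-\ell}H\quad(\ell\geq0).
\]

\begin{theorem}\label{thm:criterion}
Let $2\leq k\leq d<p$, and assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a comparison map $\rho:\hO\to H$.
\item The map $\rho$ is injective on $M_{k-2}$. Its kernel on $M_{k-1}$ is $\{F(\theta)\omega:F\in\cF\}$ for a $\Z_p$-module $\cF$ of forms of degree $k-1$ in $n$ variables over $\Z_p$.
\item The class $\rho(\omega)$ lies in a rank two subisocrystal $E\subset H$ with $v_p(\det\varphi|_E)=d$.
\end{enumerate}
Let $X^2-AX+B$ be the characteristic polynomial of $p^d\varphi^{-1}$ on $E$.
\begin{enumerate}[label=\textup{(\alph*)}]
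\item If $p\nmid A$, let $\alpha$ be its unit root. There is an $F\in\cF$ such that, for all $s\geq1$ and $m\in p^s\Z^n$,
\begin{equation}\label{eq:two}
a_m\equiv\bigl(\alpha+F(m)\bigr)a_{m/p}\pmod{p^{ks}}.
\end{equation}
\item If $p\mid A$, then for all $s\geq1$ and $m\in p^s\Z^n$,
\begin{equation}\label{eq:three}
a_m-Aa_{m/p}+Ba_{m/p^2}\equiv0\pmod{p^{ks-1}}.
\end{equation}
\item If $\cF=0$, then \eqref{eq:three} holds modulo $p^{ks}$, whether or not $p\mid A$.
\item If $F(m)=F(m')$ for all $F\in\cF$, then $D_s^{m,m'}\equiv0\pmod{p^{ks}}$ for all $s\geq1$.
\end{enumerate}
\end{theorem}

Suppose that $g$ is completely symmetric, and take $k=2$ and $\cF=0$. Then (ii) says only that $\rho(\omega)$ and the class of $t\,\partial\omega/\partial t$ are independent over $\Q_p$, and (d) is Fu's congruence. No Hasse--Witt condition and no condition on individual slopes is left. In exchange we require $p>d$ and compatibility with the Hodge filtration. Both hold in the two applications of \cite{Fu}.

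When $k=d$, the criterion is also necessary.

\begin{theorem}\label{thm:converse}
Assume \textup{(i)} and \textup{(ii)} with $2\leq k=d<p$. Assume that the slopes of $\rho(M)[1/p]$ are symmetric under $\lambda\mapsto d-\lambda$. Then \textup{(iii)} holds if and only if either \eqref{eq:two} holds for some $\alpha\in\Z_p^\times$ and $F\in\cF$, or \eqref{eq:three} holds for some $A\in p\Z_p$ and $B\in p^d\Z_p^\times$.
\end{theorem}

For nondegenerate hypersurfaces, (i) and (ii) follow from the shape of $\Delta$, and complete symmetry is not needed. Let $Y\subset\mathbf G_m^n$ be the zero locus of $f$, with special fiber $Y_0$.

\begin{theorem}\label{thm:nondeg}
Let $2\leq d<p$. Suppose that $f$ is $\Delta$-nondegenerate modulo $p$ and that no facet of $\Delta$ has a lattice point in its relative interior. Then \textup{(i)} and \textup{(ii)} hold with $k=2$ and $H=H^d_{\rig}(Y_0/\Q_p)$, where $\cF$ consists of the linear forms invariant under all monomial symmetries of $g$. In particular, if these symmetries fix no nonzero vector, then \textup{(iii)} alone implies the congruences modulo $p^{2s}$.
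\end{theorem}

Our main application is the Hulek--Verrill $A_4$ family,
\[
g=(y_0+\dots+y_4)(y_0^{-1}+\dots+y_4^{-1}).
\]
Its exponents lie in $L=\{m\in\Z^5:\sum m_i=0\}$. Let $Q(m)=\frac12\sum m_i^2$, and let $X_t$ be the quotient threefold with Hodge numbers $(1,1,1,1)$ \cite{CDES}. Call $t\in\Z_p$ \emph{good} if $t(1-t)(1-9t)(1-25t)$ is a unit.

\begin{theorem}\label{thm:family}
Let $p\geq5$ and let $t\in\Z_p$ be good. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The representation $H^3_{\et}(X_{t,\overline\Q_p},\Q_p)$ of $\operatorname{Gal}(\overline\Q_p/\Q_p)$ has a two-dimensional subrepresentation with Hodge--Tate weights $0$ and $3$.
\item Either there are $\alpha\in\Z_p^\times$ and $\gamma\in\Z_p$ such that
\begin{equation}\label{eq:cubic}
a_m\equiv\bigl(\alpha+\gamma Q(m)\bigr)a_{m/p}\pmod{p^{3s}}\qquad(s\geq1,\ m\in p^sL),
\end{equation}
or there is an $A\in p\Z_p$ such that
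\begin{equation}\label{eq:cubic-ss}
a_m-Aa_{m/p}+p^3a_{m/p^2}\equiv0\pmod{p^{3s-1}}\qquad(s\geq1,\ m\in p^sL).
\end{equation}
\end{enumerate}
\end{theorem}

Now let $t_*=-1/7$, which is good for every $p\nmid14$. Let $A_p$ and $A_p'$ be the Hecke eigenvalues of the newforms $14.4.a.a$ and $14.2.a.a$. Xiao and Wu \cite[Theorem~2.1.1]{XW} have proved Dummigan's conjecture \cite[Conjecture~1.1]{Dummigan}: for every $\ell$, the representation $H^3_{\et}(X_{t_*,\overline\Q},\Q_\ell)$ is the orthogonal sum of the representation of the first form and the $(-1)$-twist of that of the second. The next two theorems use their result; the preceding ones do not. Let $v$ be the negative of the expansion vertex.

\begin{theorem}\label{thm:main}
Let $t=t_*$ and $p\nmid14$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $s\geq1$ and $m\in p^sL$,
\[
a_m-A_pa_{m/p}+p^3a_{m/p^2}\equiv0\pmod{p^{2s}}.
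\]
Moreover, $D_s^{m,m'}\equiv0\pmod{p^{2s}}$ for all $m,m'\in L$.
\item Let $p\geq5$. If $p\nmid A_p$, then \eqref{eq:cubic} holds with $\alpha$ the unit root of $X^2-A_pX+p^3$ and some $\gamma=\gamma_p\in\Z_p$. If $p\mid A_p$, then \eqref{eq:cubic-ss} holds with $A=A_p$. In both cases,
\[
D_s^{m,m'}\equiv0\pmod{p^{3s}}\qquad\text{whenever }Q(m)=Q(m').
\]
\item For $p=5,11,13$, one has $v_p(D_s^{v,2v})=2s$ for every $s\geq1$. For $p=5$, $s=1$ and $\alpha$ as in \textup{(b)}, no value of $\gamma$ makes \eqref{eq:cubic} hold modulo $5^4$.
\end{enumerate}
\end{theorem}

For $p>5$, let $h_p^{(2)}\in\F_p$ be the reduction of $p^{-1}\det HW^{(2)}$ at $t_*$, where $HW^{(2)}$ is the second Hasse--Witt matrix of \cite[Definition~5.1]{BV3}. Our last result is Conjecture~10.3 of \cite{Fu}.

\begin{theorem}\label{thm:HW}
For every $p>7$, one has $h_p^{(2)}\equiv A_pA_p'\pmod p$.
\end{theorem}

Together with \cite[Proposition~10.2]{Fu}, this shows that both Hasse--Witt conditions hold at $t_*$ exactly when $p\nmid A_pA_p'$. They fail at $11$, where $A'_{11}=0$, and they hold at $13$. Theorem~\ref{thm:main}(c) therefore shows that the exponent $2s$ is optimal already in the range treated by Fu.

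\subsection{Earlier work and the method}

The closest result is \cite[Theorems~1.1 and~1.2]{Fu}, the second of which is made unconditional by \cite{XW}. From \cite{Fu} we take the residue map and the integral geometry of the $A_4$ family. Xiao and Wu also show that $t_*$ is the only smooth parameter in $\Q_{31}$ with a splitting of this kind \cite[Theorem~2.2.1]{XW}. By Theorem~\ref{thm:family}, it is then the only good parameter in $\Z_{31}$ satisfying the cubic congruence.

Three-term congruences go back to Atkin and Swinnerton-Dyer \cite{ASD}; see also \cite{Scholl,SB,Stienstra}. Katz \cite{Katz} related expansion coefficients to the unit root crystal. Beukers and Vlasenko \cite{BV1,BV3} introduced the modules used here and obtained higher moduli from higher Hasse--Witt conditions. Roberts and Rodriguez Villegas \cite{RRV} proposed, for hypergeometric sums, that a gap in the Hodge numbers governs the modulus. Pineda Montoya \cite{PM} recently proved congruences modulo $p^{2s}$ for a different sequence, the truncated periods, along the excellent lift.

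Our argument replaces the Hasse--Witt conditions by an index computation. The Cartier operator is divisible by $p^\ell$ in level $\ell$, and weak admissibility forces this divisibility to be exact on the image of $M$. That image is thus strongly divisible in the sense of Fontaine and Laffaille \cite{FL}, and relations in cohomology lift to $M$ up to exact forms. The exact forms of low level produce the correction $F(m)$, in the spirit of Dwork's Boyarsky principle \cite{Dwork}. The submodule $M$ is a version of the Cayley construction for complete intersections \cite{BB}. We use it because the toric closure of the $A_4$ hypersurface is singular.

\section{Preliminaries}

\subsection{Filtered isocrystals}

For a filtered isocrystal $D$ over $\Q_p$, let $t_N(D)=v_p(\det\varphi)$ and $t_H(D)=\sum i\dim\gr^iD$. Weak admissibility of $H$ means that $t_H\leq t_N$ on every subisocrystal, with equality on $H$ \cite{CF}. Then $t_H\geq t_N$ on every quotient. A subisocrystal with $t_H=t_N$ is weakly admissible, and so is the quotient by it. If the Hodge degrees lie in $[0,d]$, so do the slopes. We write $\psi=p^d\varphi^{-1}$. Slopes always refer to $\varphi$.

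\subsection{Dwork crystals and vertex coefficients}

Let $\Omega_\ell$ be the module of functions $\ell!\,P/f^{\ell+1}$, where $P$ is a Laurent polynomial over $\Z_p$ supported in $\ell\Delta$. By reflexivity, $\ell\Delta$ and the interior of $(\ell+1)\Delta$ have the same lattice points. Hence the $p$-adic completion $\hO$ of $\sum_\ell\Omega_\ell$ is the Dwork crystal of the interior of $\Delta$.

Expansion at the chosen vertex embeds $\hO$ in a module of formal Laurent series over $\Z_p$, and the Cartier operator preserves $\hO$ \cite[\S\S2--3]{BV3}. If $a_m(\eta)$ denotes the coefficient of $x^m$ in $\eta$, then
\[
a_m(C\eta)=a_{pm}(\eta),\qquad a_m(F(\theta)\eta)=F(m)a_m(\eta).
\]
We write $\vartheta=t\,\partial/\partial t$, applied before $t$ is specialized.

\subsection{The submodule attached to a factorization}\label{sec:factor}

Let $g=g_1\cdots g_r$ over $\Z_p$, with $p\nmid r$, and let $\Delta_j$ be the Newton polytope of $g_j$. For $e\in\Z_{\geq0}^r$, put
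\[
\Phi(z)=\frac1{1-tz_1\cdots z_r},\qquad
\Phi_e=(\partial^e\Phi)(g_1,\dots,g_r),\qquad
\Delta_e=\sum_je_j\Delta_j.
\]
We use the functions $x^w\Phi_e$ with $w\in\Delta_e\cap\Z^n$, and call $|e|=\sum e_j$ the level. Write $\mathbf1=(1,\dots,1)$. By induction on $|e|$, the derivative $\partial^e\Phi$ is a $\Z_p$-combination of the functions $i!\,z^{i\mathbf1-e}\Phi^{i+1}$ with $\max e_j\leq i\leq|e|$. Hence $x^w\Phi_e\in\Omega_0+\dots+\Omega_{|e|}$.

Replacing $g_j$ by $x^{c_j}g_j$, where $\sum c_j=0$, multiplies $\Phi_e$ by $x^{-\sum e_jc_j}$ and translates $\Delta_e$ by $\sum e_jc_j$. This leaves the set of functions $x^w\Phi_e$ unchanged. A \emph{symmetry} of the factorization is a monomial substitution together with a permutation $\pi$, such that the substitution sends each $g_j$ to $x^{c_j}g_{\pi(j)}$, with $\sum c_j=0$. Symmetries permute the pairs $(e,w)$.

Fix a finite group $G$ of symmetries. Let $M_\ell$ be the $\Z_p$-span of the sums of $x^w\Phi_e$ over the $G$-orbits of level at most $\ell$. Let $M$ be the module of series $\sum_{i\geq0}p^i\eta_i$ with $\eta_i\in\bigcup_\ell M_\ell$. For $r=1$ and $G=1$, one has $M=\hO$. The next lemma extends the estimate in \cite[\S4]{BV3}.

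\begin{lemma}\label{lem:cartier}
For $1\leq k<p$, one has $C(M)\subset M_0+pM_1+\dots+p^{k-1}M_{k-1}+p^kM$.
\end{lemma}

\begin{proof}
Choose $\tau\in1+p\Z_p$ with $\tau^r=t^{p-1}$. Then
\[
\Phi(z)=\sum_{\kappa=0}^{p-1}(tz_1\cdots z_r)^\kappa\,\Phi(\tau z_1^p,\dots,\tau z_r^p).
\]
The chain rule gives a finite sum
\[
\partial^e\Phi(z)=\sum_{e'}p^{|e'|}B_{e,e'}(z)\,(\partial^{e'}\Phi)(\tau z_1^p,\dots,\tau z_r^p).
\]
Here $B_{e,e'}$ is a $\Z_p$-combination of those monomials $z^{\kappa\mathbf1+pe'-e}$, $0\leq\kappa<p$, whose exponents are nonnegative.

Write $\tau g_j^p=g_j(x^p)+ph_j$, so that $\Supp h_j\subset p\Delta_j$. Apply Taylor's formula at $(g_1(x^p),\dots,g_r(x^p))$, in the $p$-adic completion of $\Z_p[x^{\pm1},1/f]$. Since $C(P\cdot\eta(x^p))=C(P)\eta$, we obtain
\begin{equation}\label{eq:cartier}
C(x^w\Phi_e)=\sum_{e',e''}\frac{p^{|e'|+|e''|}}{e''!}\,
C\bigl(x^wB_{e,e'}(g_1,\dots,g_r)\,h^{e''}\bigr)\,\Phi_{e'+e''}.
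\end{equation}

Let $\epsilon=e'+e''$. Every exponent of the polynomial multiplying $\Phi_\epsilon$ is a lattice point $w'$ of $(\kappa/p)\Delta+\Delta_\epsilon$ for some $\kappa<p$. The lattice polytope $\Delta_\epsilon$ is a Minkowski summand of a multiple of $\Delta$. It is therefore defined by inequalities $\langle\nu,\cdot\rangle\leq b_\nu$, where $b_\nu\in\Z$ and $\nu$ runs over the primitive outer facet normals of $\Delta$. Reflexivity gives $\langle\nu,w'\rangle\leq b_\nu+\kappa/p$. Hence $w'\in\Delta_\epsilon$.

Formula \eqref{eq:cartier} is symmetric in the factors. Under the rescaling $g_j\mapsto x^{c_j}g_j$, $w\mapsto w+\sum e_jc_j$, the argument of $C$ on the right is multiplied by $x^{p\sum\epsilon_jc_j}$. The formula is thus $G$-equivariant, and it expresses the image of an orbit sum as a series of orbit sums.

The coefficients in level $\ell$ have valuation at least $\ell-v_p(\ell!)$. This equals $\ell$ for $\ell<p$, is at least $p-1$ for $\ell\geq p$, and tends to infinity. This proves the inclusion for orbit sums. It extends to $M$ because each $M_\ell$ is finitely generated.
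\end{proof}

\section{A general criterion}

We first derive integral information from the rational hypothesis (i). We then use it to prove Theorems~\ref{thm:criterion} and~\ref{thm:converse}.

\subsection{The Dwork lattice}

\begin{lemma}\label{lem:lattice}
Let $d<p$, let $\rho$ be a comparison map, and let $\Lambda=\rho(M)$. Then $\Lambda[1/p]$ is a weakly admissible subisocrystal of $H$. Moreover,
\[
\rho(M_\ell)=\Lambda\cap\Fil^{d-\ell}H\quad(0\leq\ell<d),\qquad \varphi\rho(\omega)\in p^d\Lambda.
\]
\end{lemma}

\begin{proof}
The space $H'=\Lambda[1/p]$ is stable under $\psi$, hence under $\varphi$. Let $h=\dim H'$ and $\Lambda_\ell=\Lambda\cap\Fil^{d-\ell}H$. The $\Lambda_\ell$ are direct summands of $\Lambda$, with $\Lambda_{-1}=0$ and $\Lambda_d=\Lambda$. Lemma~\ref{lem:cartier} with $k=d$ gives
\begin{equation}\label{eq:index}
\psi\Lambda\ \subset\ \sum_{\ell<d}p^\ell\rho(M_\ell)+p^d\Lambda\ \subset\ \sum_{\ell\leq d}p^\ell\Lambda_\ell.
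\end{equation}
The first module has colength $dh-t_N(H')$ in $\Lambda$. The last has colength $\sum\ell\dim\gr^{d-\ell}H'=dh-t_H(H')$. Weak admissibility of $H$ gives $t_H(H')\leq t_N(H')$. Both inclusions are therefore equalities, and $t_H(H')=t_N(H')$. In particular $\rho(\omega)\in\psi\Lambda$, which means that $\varphi\rho(\omega)\in p^d\Lambda$.

We prove $\rho(M_\ell)=\Lambda_\ell$ by induction on $\ell<d$. Let $u\in\Lambda_\ell$. Equality in \eqref{eq:index} gives
\[
p^\ell u\in\Lambda_{\ell-1}+p^\ell\rho(M_\ell)+p^{\ell+1}\Lambda.
\]
The quotient $\Lambda/\Lambda_{\ell-1}$ is torsion free, and $\Lambda_{\ell-1}\subset\rho(M_\ell)$ by induction. Hence $u\in\rho(M_\ell)+p\Lambda$. Since $\Lambda_\ell$ is a direct summand containing $u$ and $\rho(M_\ell)$, we get $u\in\rho(M_\ell)+p\Lambda_\ell$. Nakayama's lemma completes the induction.
\end{proof}

\subsection{The congruences}

The next proposition allows a lattice larger than $\rho(M)$ and does not assume $d<p$. We will need this for the prime $3$.

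\begin{proposition}\label{prop:congruences}
Let $2\leq k\leq d$ and $k<p$, and assume \textup{(i)--(iii)}. Let $\Lambda$ be a finitely generated $\Z_p$-module with $\rho(M)\subset\Lambda\subset H$. Suppose that $\rho(M_{k-2})$ and $\rho(M_{k-1})$ are direct summands of $\Lambda$ and that $\varphi\rho(\omega)\in p^k\Lambda$. Then \textup{(a)--(d)} of Theorem~\ref{thm:criterion} hold, and
\begin{equation}\label{eq:first-step}
C\omega-A\omega\in p^{k-1}\cF(\theta)\omega+p^kM.
\end{equation}
\end{proposition}

\begin{proof}
The slopes of $E$ lie in $[0,d]$ and have sum $d$. Thus $A\in\Z_p$ and $v_p(B)=d$. Let $N=\sum_{\ell<k}p^\ell M_\ell+p^kM$. This module contains $\omega$ and, by Lemma~\ref{lem:cartier}, it contains $C(M)$.

\smallskip\noindent\emph{Step 1: lifting a relation.} We claim that every $\xi\in N$ with $\rho(\xi)\in p^k\Lambda$ has the form
\begin{equation}\label{eq:lift}
\xi=p^{k-1}F(\theta)\omega+p^k\eta,\qquad F\in\cF,\quad\eta\in M.
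\end{equation}
Write $\xi=u+p^{k-1}u'+p^k\eta$ with $u\in M_{k-2}$ and $u'\in M_{k-1}$. Then $\rho(u)\in p^{k-1}\Lambda$. Since $\rho$ maps $M_{k-2}$ isomorphically onto a direct summand, $u\in p^{k-1}M_{k-2}$. We may thus absorb $u$ into $p^{k-1}u'$. Now $\rho(u')\in p\Lambda$, so $\rho(u')=p\rho(u'')$ with $u''\in M_{k-1}$. By (ii), $u'-pu''=F(\theta)\omega$ with $F\in\cF$. This proves the claim. Note that $\rho(\eta)=p^{-k}\rho(\xi)$ in \eqref{eq:lift}.

Suppose that $\xi_j=p^{k-1}F_j(\theta)\omega+p^k\eta_j$ and $m\in p^s\Z^n$. Since $F_j$ has degree $k-1$, for $j\leq s$ we have
\begin{equation}\label{eq:step}
p^{k(j-1)}a_{m/p^j}(\xi_j)=p^{j-1}F_j(m)a_{m/p^j}+p^{kj}a_{m/p^j}(\eta_j).
\end{equation}
For $j<s$ the last term is $p^{kj}a_{m/p^{j+1}}(C\eta_j)$. For $j=s$ it is divisible by $p^{ks}$.

\smallskip\noindent\emph{Step 2: the three-term relation.} Let $\xi_1=C\omega-A\omega$. The Cayley--Hamilton theorem on $E$ gives
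\[
\rho(\xi_1)=-B\psi^{-1}\rho(\omega)=-p^{-d}B\,\varphi\rho(\omega)\in p^k\Lambda.
\]
Step~1 gives $F_1$ and $\eta_1$, and proves \eqref{eq:first-step}. Let $\xi_2=C\eta_1+p^{-k}B\omega\in N$. Then $\rho(\xi_2)=p^{-k}(\psi^2-A\psi+B)\rho(\omega)=0$. Step~1 gives $F_2$ and $\eta_2$, with $\rho(\eta_2)=0$. We continue with $\xi_{j+1}=C\eta_j$ for $j\geq2$, and all these elements lie in $N\cap\ker\rho$.

Put $R(m)=a_m-Aa_{m/p}+Ba_{m/p^2}$. Summing \eqref{eq:step} over $j\leq s$ gives
\begin{equation}\label{eq:R}
R(m)\equiv\sum_{j=1}^sp^{j-1}F_j(m)a_{m/p^j}\pmod{p^{ks}}\qquad(m\in p^s\Z^n).
\end{equation}
For $s=1$ we have used $p^k\mid B$. This proves (c).

\smallskip\noindent\emph{Step 3: the case $p\mid A$.} Each $F_j(m)$ is divisible by $p^{(k-1)s}$, so \eqref{eq:R} gives $R(m)\equiv0\pmod{p^s}$. Since $p\mid A$ and $p^2\mid B$, induction on $s$ shows that $p^s\mid a_m$ for $m\in p^s\Z^n$. The $j$th term of \eqref{eq:R} then has valuation at least $(j-1)+(k-1)s+(s-j)=ks-1$. This proves (b).

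Now let $m,m'\in\Z^n$ be as in (d). For $s=1$, \eqref{eq:R} gives $a_{pm}\equiv(A+F_1(pm))a_m\pmod{p^k}$, and likewise for $m'$. Hence $p^k\mid D_1^{m,m'}$. For $s\geq2$,
\[
D_s^{m,m'}=BD_{s-1}^{m,m'}+R(p^sm)a_{p^{s-1}m'}-R(p^sm')a_{p^{s-1}m}.
\]
The last two terms have valuation at least $(ks-1)+(s-1)\geq ks$. Induction proves (d) in this case.

\smallskip\noindent\emph{Step 4: the case $p\nmid A$.} Let $\beta=B/\alpha$ be the other root, so that $v_p(\beta)=d$. We start again, with $\xi_1=C\omega-\alpha\omega$. Its image $(\psi-A)\rho(\omega)+\beta\rho(\omega)$ lies in $p^k\Lambda$ and in the $\beta$-eigenspace of $\psi$. Whenever $\rho(\xi_j)$ has these two properties, Step~1 gives $F_j$ and $\eta_j$. Then $\xi_{j+1}=C\eta_j$ has image $\beta\rho(\eta_j)$, which has both properties again. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:unit}
a_m-\alpha a_{m/p}\equiv\sum_{j=1}^sp^{j-1}F_j(m)a_{m/p^j}\pmod{p^{ks}}\qquad(m\in p^s\Z^n).
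\end{equation}
In particular $a_m\equiv\alpha a_{m/p}\pmod{p^s}$. Iterating, $a_{m/p}\equiv\alpha^{j-1}a_{m/p^j}\pmod{p^{s-j+1}}$ for $1\leq j\leq s$. The $j$th term of \eqref{eq:unit} is therefore congruent to $(p/\alpha)^{j-1}F_j(m)a_{m/p}$ modulo $p^{ks}$. For $j>s$, this last expression vanishes modulo $p^{ks}$. Hence (a) holds with
\[
F=\sum_{j\geq1}(p/\alpha)^{j-1}F_j\in\cF.
\]
Finally, (a) gives
\begin{equation}\label{eq:det}
D_s^{m,m'}\equiv p^{(k-1)s}\bigl(F(m)-F(m')\bigr)a_{p^{s-1}m}\,a_{p^{s-1}m'}\pmod{p^{ks}},
\end{equation}
which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:lattice}, the lattice $\Lambda=\rho(M)$ satisfies the hypotheses of Proposition~\ref{prop:congruences}.
\end{proof}

\subsection{The converse}

The following lemma combines \cite[Corollary~3.4]{BV3} with the slope argument of \cite[Lemma~3.2]{Fu}.

\begin{lemma}\label{lem:slope}
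Let $d<p$ and let $\rho$ be a comparison map. Suppose that $\eta\in\hO$ satisfies $p^{ds}\mid a_m(\eta)$ for all $s\geq1$ and $m\in p^s\Z^n$. Then $\rho(\eta)$ lies in the slope zero part of $H$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cartier} with $r=1$ and $G=1$ gives $C\eta\in P/f^d+p^d\hO$ with $\Supp P\subset(d-1)\Delta$. The expansion of $C\eta$ is divisible by $p^d$. Hence so is that of $P/f^d$, and so is $P$. Thus $p^{-d}C\eta$ lies in $\hO$, and it satisfies the same hypothesis as $\eta$. By induction, $\varphi^{-s}\rho(\eta)=\rho(p^{-ds}C^s\eta)$ stays in the lattice $\rho(\hO)$. This excludes any component of positive slope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One implication is Theorem~\ref{thm:criterion}. For the other, let $H'=\rho(M)[1/p]$ and $u=\rho(\omega)\neq0$. By Lemma~\ref{lem:lattice}, $H'$ is weakly admissible and $\Fil^dH'=\Q_pu$.

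Let $H'_0$ and $H'_d$ be the parts of slope $0$ and $d$. Viewed as a quotient of $H'$, the space $H'_d$ has $t_H\geq t_N=d\dim H'_d$. All its Hodge degrees are therefore $d$, so it is spanned by the projection of $u$. By symmetry of the slopes, $\dim H'_0=\dim H'_d\leq1$. Also $u\notin H'_0$, because a stable line in $\Fil^d$ has slope $d$.

Suppose that \eqref{eq:two} holds. Lemma~\ref{lem:slope} applies to $C\omega-\alpha\omega-p^{d-1}F(\theta)\omega$ and gives $(\psi-\alpha)u\in H'_0$. The image of $u$ in $H'/H'_0$ is then an eigenvector of slope $d$. Hence $H'_d\neq0$, and $H'_0$ is a line. The plane $E=\Q_pu+H'_0$ is stable and has slopes $0$ and $d$.

Suppose that \eqref{eq:three} holds. Lemma~\ref{lem:slope} applies to $C^2\omega-AC\omega+B\omega$ and gives $(\psi^2-A\psi+B)u\in H'_0$. The roots of $X^2-AX+B$ are nonunits, whereas $\psi$ has unit eigenvalues on $H'_d$. The projection of $u$ to $H'_d$ therefore vanishes, so $H'_d=H'_0=0$. It follows that $(\psi^2-A\psi+B)u=0$ and that $u$ is not an eigenvector. The plane $E$ spanned by $u$ and $\psi u$ is stable, with $\det\psi|_E=B$. Thus $t_N(E)=d$.
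\end{proof}

\section{Nondegenerate hypersurfaces}\label{sec:nondeg}

Suppose that $Y$ is smooth over $\Z_p$. The proof of \cite[Theorem~4.1]{Fu} constructs a continuous map
\begin{equation}\label{eq:residue}
\rho_Y:\hO\longrightarrow H^d_{\rig}(Y_0/\Q_p),\qquad \rho_YC=p^d\varphi^{-1}\rho_Y.
\end{equation}
It sends a rational function $\eta$ to the residue of $\eta\,d\log x_1\wedge\dots\wedge d\log x_n$. In particular it kills the derivatives $\theta_i\eta$. This part of that proof does not use a compactification.

Recall that $f$ is $\Delta$-nondegenerate modulo $p$ if, for every face of $\Delta$ including $\Delta$ itself, the face polynomial and its logarithmic derivatives have no common zero in the torus over $\overline\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
A regular projective refinement of the normal fan gives a smooth compactification of $Y$ over $\Z_p$ with relative normal crossings boundary. Hence $H=H^d_{\dR}(Y_{\Q_p})$, and with its Hodge filtration this isocrystal is weakly admissible \cite[\S5]{Faltings}. Let $W\subset H$ be the part of weight $d$.

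We use two facts in characteristic zero. By Batyrev \cite[\S\S7--8]{Batyrev}, the residues of $\Omega_\ell$ lie in $\Fil^{d-\ell}H$, and the residues of all interior forms span $W$. By Danilov and Khovanskii \cite[\S5]{DK}, $\dim\Fil^dW=1$ and
\[
\dim\gr^{d-1}W=\#(\Delta\cap\Z^n)-n-1-\sum_{\Gamma}\#(\Gamma^\circ\cap\Z^n),
\]
where $\Gamma$ runs over the facets. The last sum vanishes by assumption.

Take $r=1$ and, for the moment, $G=1$. Then $\rho_Y$ is a comparison map. By Lemma~\ref{lem:lattice}, $\rho_Y(\omega)\neq0$ and $\rho_Y(\Omega_1)$ spans $\Fil^{d-1}W$. Since $\Omega_1$ has rank $\#(\Delta\cap\Z^n)$, the kernel of $\rho_Y$ on $\Omega_1$ has rank $n$.

This kernel contains the functions $\theta_i\omega=-\theta_if/f^2$. They are independent modulo $p$. Otherwise $f,\theta_1f,\dots,\theta_nf$ would span at most $n$ dimensions of sections of an ample line bundle on the $n$-dimensional toric variety of $\Delta$ over $\F_p$. They would then have a common zero, contrary to nondegeneracy. The kernel is therefore $\bigoplus\Z_p\theta_i\omega$. Taking invariants under the group of monomial symmetries gives (ii).
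\end{proof}

\begin{example}
Let $g=x+y+z+(xyz)^{-1}$ and $t^4=-1/12288$. This is the CM fiber treated at $p=37$ in \cite[\S8]{Fu}. It is nondegenerate for $p\geq5$, $p\neq7$, because $1-(4t)^4=49/48$. Its transcendental cohomology has rank two and Hodge degrees $0$ and $2$, so it satisfies (iii). The congruences modulo $p^{2s}$ thus hold at every such prime for which $t\in\Z_p$.
\end{example}

\begin{example}
Let $g=y_0+\dots+y_n$ on the torus $y_0\cdots y_n=1$, and let $G=S_{n+1}$. Assume that $3\leq d<p$, that $p\nmid n+1$, and that $((n+1)t)^{n+1}\not\equiv1\pmod p$. Then $f$ is nondegenerate. The lattice points of $2\Delta$ form four orbits, so $M_2$ has basis $1/f$, $1/f^2$, $1/f^3$, $\sum y_i^2/f^3$. For $Q(m)=\sum_{i<j}(m_i-m_j)^2$, one has
\[
Q(\theta)\omega\equiv2t^2\Bigl((n+1)\sum y_i^2-g^2\Bigr)\big/f^3\pmod{M_1},
\]
so the last basis vector may be replaced by $Q(\theta)\omega$. The logarithmic Jacobian ring is $\Q_p[z]/(z^{n+1})$, with $z$ the class of the origin. Hence the residues of $1/f,\dots,1/f^n$ form a basis of $W$. Thus (ii) holds with $k=3$ and $\cF=\Z_pQ$. Since $W$ is self-dual, Theorem~\ref{thm:converse} applies when $d=3$, that is, to the mirror quintic.
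\end{example}

\section{The $A_4$ family}

We take $g_1=\sum y_i$, $g_2=\sum y_i^{-1}$ and $G=S_5\times C_2$, where $C_2$ acts by inversion. By Section~\ref{sec:factor}, the choice of dehomogenization does not affect $M$. Let $G_0\simeq C_{10}$ be generated by the five-cycle and the inversion.

\subsection{The comparison map}

Let $\widetilde Y$ be the closure, in the permutohedral fivefold over $\Z_p$, of
\begin{equation}\label{eq:CI}
y_5+\sum_{i=0}^4y_i=0,\qquad y_5^{-1}+t\sum_{i=0}^4y_i^{-1}=0.
\end{equation}
It compactifies $Y$, and $X_t=\widetilde Y_{\Q_p}/G_0$. Let $\widetilde\omega$ be the holomorphic three-form extending the residue of $\omega$, and let $\nabla$ be the Gauss--Manin derivative along $\vartheta$.

\begin{proposition}[Fu]\label{prop:Fu}
Let $t$ be good. Then $\widetilde Y$ is smooth and projective over $\Z_p$, with relative normal crossings boundary. The isocrystal
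\[
H=H^3_{\cris}(\widetilde Y_0/\Z_p)[1/p]^{G_0}=D_{\cris}\bigl(H^3_{\et}(X_{t,\overline\Q_p},\Q_p)\bigr)
\]
has Hodge numbers $(1,1,1,1)$ and basis $\nabla^j\widetilde\omega$, $0\leq j\leq3$. Restriction identifies $H$ with the $G_0$-invariant weight three part of $H^3_{\rig}(Y_0/\Q_p)$. Let $\rho:\hO\to H$ be \eqref{eq:residue} followed by the Frobenius-equivariant projection onto this part. Then $\rho(\vartheta^j\omega)=\nabla^j\widetilde\omega$ for $0\leq j\leq3$.
\end{proposition}

These assertions are Proposition~6.1, Lemmas~6.6 and~6.7, Proposition~6.8 and Lemma~6.9 of \cite{Fu}. The last four are stated there for $t=t_*$, and for $p>5$ where a prime is involved. Their proofs apply to every good $t$ and every odd $p$, for the following reasons. Apart from being a unit, $t$ enters only twice. It must be a regular point of the Picard--Fuchs operator, whose singularities are $0$, $1/25$, $1/9$, $1$, $\infty$. It must also give a smooth fiber on the dense torus, and the Jacobian computation in Lemma~6.6 shows that a singular point forces $t^{-1}\equiv(\pm1\pm1\pm1\pm1\pm1)^2$. Goodness covers both requirements. The bound $p>5$ only makes group orders invertible, and the averaging above takes place in $\Q_p$-vector spaces.

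Xiao and Wu use a different smooth compactification of $Y$. Its $G_0$-invariant $H^3$ also has rank four and maps onto the invariant weight three part of $H^3(Y)$. The two models therefore give the same Galois representation.

\subsection{Forms of level at most two}

\begin{lemma}\label{lem:levels}
The module $M_1$ is spanned by $\omega$ and $\vartheta\omega$. The module $M_2$ is spanned by $\omega$, $\vartheta\omega$, $\vartheta^2\omega$ and $Q(\theta)\omega$. For good $t$, the map $\rho$ is a comparison map with $\rho(M)[1/p]=H$. Condition \textup{(ii)} holds for $k=2$ with $\cF=0$, and for $k=3$ with $\cF=\Z_pQ$.
\end{lemma}

\begin{proof}
There is one orbit of level one, with sum $g_1\Phi_{10}+g_2\Phi_{01}=2\vartheta\omega$. There are four orbits of level two, with sums
\[
\Phi_{11},\qquad(g-5)\Phi_{11},\qquad S=\sum_i\bigl(y_i^2\Phi_{20}+y_i^{-2}\Phi_{02}\bigr),
\]
\[
S'=\sum_{i<j}\bigl(y_iy_j\Phi_{20}+y_i^{-1}y_j^{-1}\Phi_{02}\bigr).
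\]
The series $\Phi=\sum_Nt^Nz_1^Nz_2^N$ gives
\[
\Phi_{11}=t(\vartheta+1)^2\omega,\qquad g\Phi_{11}=\vartheta^2\omega,\qquad S+2S'=2\vartheta(\vartheta-1)\omega.
\]
Since $y_i\,\partial\omega/\partial y_i=y_i\Phi_{10}-y_i^{-1}\Phi_{01}$, a second differentiation gives
\[
2Q(\theta)\omega=S-10\,\Phi_{11}+2\vartheta\omega.
\]
As $p$ is odd, these identities prove the first two assertions.

We have $\rho(Q(\theta)\omega)=0$, and Griffiths transversality gives $\nabla^j\widetilde\omega\in\Fil^{3-j}H$. Hence $\rho(M_\ell)\subset\Fil^{3-\ell}H$ for $\ell\leq2$. For $\ell\geq3$ there is nothing to prove. The function $2\vartheta^3\omega$ is an integral combination of the elements $g_1^j\Phi_{j0}+g_2^j\Phi_{0j}$ with $j\leq3$, so it lies in $M$. The remaining assertions follow because the $\nabla^j\widetilde\omega$ form a basis of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
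By \cite{CF}, subrepresentations correspond to weakly admissible subisocrystals. One with Hodge degrees $0$ and $3$ contains $\Fil^3H=\Q_p\widetilde\omega$ and has $t_N=3$, so it satisfies (iii). Conversely, a plane $E$ as in (iii) has $3\leq t_H(E)\leq t_N(E)=3$. It is therefore weakly admissible, with Hodge degrees $0$ and $3$. Thus (1) is equivalent to (iii).

Such a plane contains $\Fil^3H$ and is not contained in $\Fil^1H=(\Fil^3H)^\perp$. The cup product is therefore nondegenerate on it, which gives $B=p^3$. The cup product also makes the slopes of $H$ symmetric. Now apply Lemma~\ref{lem:levels} and Theorems~\ref{thm:criterion} and~\ref{thm:converse} with $k=d=3$.
\end{proof}

\subsection{The prime $3$}

Lemma~\ref{lem:lattice} is not available for $p=d=3$. We use the crystalline lattice instead.

\begin{lemma}\label{lem:three}
Let $p=3$ and let $t$ be good. The module $\Lambda=H^3_{\cris}(\widetilde Y_0/\Z_3)^{G_0}$ is torsion free and satisfies the hypotheses on $\Lambda$ in Proposition~\ref{prop:congruences} with $k=2$.
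\end{lemma}

\begin{proof}
The order of $G_0$ is prime to $3$, so $G_0$ acts freely on $\widetilde Y_0$ \cite[Lemma~6.14]{Fu}. By \cite[Proposition~6.1]{Fu}, which holds in characteristic prime to $10$, the quotient $X_0$ has $h^{i,3-i}=1$ for $0\leq i\leq3$, and the Kodaira--Spencer class of $t$ is nonzero. Thus $\dim H^3_{\dR}(X_0)\leq4$. On the other hand, $\Lambda$ has rank four and $\Lambda/3\Lambda$ injects into $H^3_{\dR}(X_0)$. Hence $\Lambda$ is free, the injection is bijective, and the Hodge spectral sequence degenerates in total degree three.

The reduction of $\widetilde\omega$ generates $\Fil^3$. The reduction of $\nabla\widetilde\omega$ is nonzero in $\gr^2$, where it is the contraction of $\widetilde\omega$ with the Kodaira--Spencer class. So $\rho(M_0)$ and $\rho(M_1)$ are direct summands of $\Lambda$. Since $2<p$ and $\widetilde\omega\in\Fil^2$, Mazur's divisibility \cite{Mazur} gives $\varphi\widetilde\omega\in9\Lambda$.

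It remains to prove that $\rho(M)\subset\Lambda$. Let
\[
f_{b,c}=1-t\Bigl(\sum b_iy_i\Bigr)\Bigl(\sum c_iy_i^{-1}\Bigr).
\]
A lattice point $w$ of $\Delta_e$ has coordinate sum $e_1-e_2$, and its positive coordinates have sum at most $e_1$. It can thus be written as $\mu-\nu$ with $\mu,\nu\in\Z_{\geq0}^5$, $|\mu|=e_1$ and $|\nu|=e_2$. Then $y^w\Phi_e$ is the value of $\partial_b^\mu\partial_c^\nu(1/f_{b,c})$ at $b=c=\mathbf1$.

Insert the coefficients $b_i$ and $c_i$ in \eqref{eq:CI}. This gives a smooth projective family over a neighborhood of the section $b=c=\mathbf1$ in $\mathbb A^{10}_{\Z_3}$. By adjunction, the residue of $1/f_{b,c}$ extends to a relative three-form on this family. Residues commute with the Gauss--Manin connection, which is defined over $\Z_3$. The residue of $y^w\Phi_e$ is therefore the restriction of a class in $H^3_{\dR}(\widetilde Y/\Z_3)$. Averaging over $G_0$ gives $\rho(y^w\Phi_e)\in\Lambda$, and continuity gives $\rho(M)\subset\Lambda$.
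\end{proof}

\subsection{The fiber at $t_*$}

For $p\nmid14$, the theorem of Xiao and Wu gives $H=E\oplus E'$, with Hodge degrees $\{0,3\}$ and $\{1,2\}$. By Saito's theorem \cite{Saito}, the characteristic polynomials of $\varphi$ on the two summands are
\[
X^2-A_pX+p^3\qquad\text{and}\qquad X^2-pA_p'X+p^3.
\]
They are also the characteristic polynomials of $\psi$. The plane $E$ contains $\Fil^3H$, so it satisfies (iii).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\geq5$, parts (a) and (b) follow from Lemma~\ref{lem:levels} and Theorem~\ref{thm:criterion}, with $k=2$ and $k=3$ respectively. For $p=3$, part (a) follows from Lemma~\ref{lem:three} and Proposition~\ref{prop:congruences}.

We prove (c). The primes $5$, $11$, $13$ do not divide $A_p$. Since $Q(v)=1$ and $\alpha\equiv A_p\pmod{p^3}$, congruence \eqref{eq:cubic} gives
\[
a_{pv}/a_v\equiv A_p+\gamma_pp^2\pmod{p^3}.
\]
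The table in Appendix~\ref{app} shows that $\gamma_p$ is a unit. By \eqref{eq:det},
\[
D_s^{v,2v}\equiv-3\gamma_p\,p^{2s}a_{p^{s-1}v}\,a_{2p^{s-1}v}\pmod{p^{3s}}.
\]
Modulo $p$, the last two factors are $\alpha^{s-1}a_v=7\alpha^{s-1}$ and $\alpha^{s-1}a_{2v}=-42\alpha^{s-1}$. They are units, so $v_p(D_s^{v,2v})=2s$.

For $p=5$ one has $\alpha\equiv-139\pmod{5^4}$ and $a_{5v}/a_v=1261$. Appendix~\ref{app} gives a vector $m$ with $Q(m)=3$, $a_m=-7$ and $a_{5m}/a_m=-89939$. If \eqref{eq:cubic} held modulo $5^4$ at both $5v$ and $5m$, then $5^4$ would divide
\[
3(1261+139)-(-89939+139)=94000=2^4\cdot5^3\cdot47,
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HW}]
The invariant $h_p^{(2)}$ does not depend on the Frobenius lift of the parameter \cite[Lemma~7.2]{BV3}, so we use a lift fixing $t_*$. Modulo $p^2$, the matrix $HW^{(2)}$ then describes $C$ on $M_1$ modulo $p^2\hO$. By \eqref{eq:first-step} with $k=2$ and by Lemma~\ref{lem:cartier}, there are $c,\mu\in\Z_p$ with
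\[
C\omega\equiv A_p\omega,\qquad C(\vartheta\omega)\equiv c\,\omega+p\mu\,\vartheta\omega\pmod{p^2M}.
\]
Hence $h_p^{(2)}\equiv A_p\mu\pmod p$.

Let $\rho'$ be $\rho$ followed by the projection onto $E'$. This is again a comparison map. Let $\Lambda'=\rho'(M)$, which has rank two, and let $u=\rho'(\vartheta\omega)$. Since $\rho'(\omega)=0$, Lemma~\ref{lem:lattice} gives $\Z_pu=\Lambda'\cap\Fil^2E'$. Thus $u$ is part of a basis of $\Lambda'$. Lemma~\ref{lem:cartier} gives $\psi\Lambda'\subset p\Z_pu+p^2\Lambda'$, and we have $\psi u\equiv p\mu u\pmod{p^2\Lambda'}$. Therefore
\[
pA_p'=\operatorname{tr}(\psi|_{E'})\equiv p\mu\pmod{p^2}.
\]
This gives $\mu\equiv A_p'\pmod p$ and proves the theorem.
\end{proof}

\section{Further questions}

\subsection{Higher dimension}
Theorem~\ref{thm:criterion} allows every exponent $k\leq d$, but we have verified (ii) only for $k\leq3$. For $k\geq4$, exact forms such as $Q(\theta)\vartheta\omega$ appear, and the correction should involve sequences other than $a_m$. We do not have an explicit congruence that characterizes rank two factors for $d\geq4$.

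\subsection{The constant $\gamma_p$}
If $p\geq5$, $p\neq7$ and $p\nmid A_p$, then \eqref{eq:det} shows that $v_p(D_s^{v,2v})=2s+v_p(\gamma_p)$ for $s>v_p(\gamma_p)$. We do not know whether $\gamma_p$ is always nonzero, nor whether it has an expression as a $p$-adic $L$-value.

\subsection{Bad primes}
Our argument needs good reduction. For $p=2$ and $p=7$, the coefficients $a_{qv}$ with $q\leq8$ satisfy $a_{qv}\equiv A_pa_{qv/p}\pmod{p^{2v_p(q)}}$. We ask whether this holds for all $q$.

\appendix
\section{Values of the vertex coefficients}\label{app}

Let $t=t_*$, and expand at the vertex $y_1/y_0$, so that $v=(1,-1,0,0,0)$. Put
\[
\delta_r=\sum_j\binom rj^2\binom{2j}j,\qquad c_N=\sum_{j=0}^N\binom Nj^2\delta_{N-j}(-7)^j.
\]
The formula of \cite[Appendix~C]{Fu} can be rearranged as
\[
a_{qv}=7\sum_{N=0}^{q-1}(-1)^{q-1-N}\binom{q+N}{2N+1}c_N.
\]
The values $c_0,\dots,c_{12}$ are
\begin{gather*}
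1,\ -4,\ -20,\ 128,\ 2620,\ -2704,\ -446144,\ -908800,\ 73229788,\\
418010960,\ -12099277520,\ -124776313600,\ 1936683388480.
\end{gather*}
They give $a_v=7$, $a_{2v}=-42$ and the following table.
\[
\begin{array}{r|r|r|r|c}
p&A_p&a_{pv}/a_v&(a_{pv}/a_v-A_p)/p^2&\gamma_p\bmod p\\ \hline
5&-14&1261&51&1\\
11&-28&-8232984865&-68041197&7\\
13&18&1666874582677&9863163211&5
\end{array}
\]

Now let $m=(1,-2,1,0,0)$, so that $Q(m)=3$. Put $\varepsilon_j=\sum_i\binom ji^2\binom{2j-2i}{j-i}(-7)^i$. The same expansion gives
\[
a_{qm}=7\sum_{N=0}^{q-1}(-1)^{N+1}\binom{2q+N}{q-1-N}\sum_{j=0}^N\binom{N+q}j\binom Nj\varepsilon_j.
\]
For $q=5$, the inner sums are $1$, $-29$, $-90$, $9933$, $40135$. Hence $a_m=-7$ and $a_{5m}=7\cdot89939$.

\end{document}
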